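\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\LF}{{\mathbf L}}
\newcommand{\RF}{{\mathbf R}}
\newcommand{\TF}{{\mathbf T}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\oG}{{\overline G}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

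\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Exterior Algebras and Direct Image for Families of Sheaves on Reductive Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eisenbud and Schreyer obtained the direct image complex of a coherent sheaf on $\PP^n_A$ from a resolution of one finite module over an exterior algebra. We extend their formula from projective space to GIT quotients by arbitrary split reductive groups. The result covers Grassmannians and fine moduli spaces of acyclic quivers over every Noetherian ring, and projective GIT quotient stacks with finite stabilizers in characteristic zero. The module to be resolved is the largest equivariant submodule of a Koszul complex whose weights lie in an explicit polytope.

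We show that the formula does not extend to strictly semistable points, and we prove a second formula, in terms of the same module, that does.
\end{abstract}

\section*{Introduction}

Let a reductive group $G$ act linearly on an affine space, let $X$ be the quotient stack of the semistable points, and let $\sF$ be a coherent sheaf on $X_A$, where $A$ is a Noetherian ring. We seek a finite description of the complex $R\pi_*\sF$, where
$$\pi\colon X_A\to \Spec A$$
is the projection.

For $G=\Gm$ and $X=\PP^n$, Eisenbud and Schreyer \cite[Theorem 0.1]{ES08}, building on \cite{EFS03}, read this complex off from a resolution of a single module over an exterior algebra. The later extensions of this method that we know of concern quotients by tori. Eisenbud, Erman and Schreyer \cite{EES15} treat products of projective spaces. Brown and Erman construct Tate resolutions on projective toric stacks over a field, with an algorithm for weighted projective stacks \cite{BE26a}, and use them to describe the derived category \cite{BE26b}. Direct images on toric varieties are computed from truncated \v Cech complexes in \cite{GZ26}.

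Here $G$ need not be abelian. The exterior algebra is that of the given representation. For the Grassmannian of $r$-planes in $n$-space it has $rn$ generators, where the Pl\"ucker embedding would require $\binom nr$.

The statement needs some notation. Let $k$ be a field or a subring of $\QQ$, and let $A$ be a Noetherian $k$-algebra; for $k=\ZZ$ this is any Noetherian ring. Let $G$ be a split connected reductive group over $k$. A \emph{lattice} is a $G$-module that is finite and free over $k$. Fix a lattice $W$ of rank $N>0$ on which some central cocharacter of $G$ has only positive weights. Set
$$V=W^*,\quad S=\Sym W,\quad E=\Lambda V,\quad \VV=\Spec S,\quad \omega=\det W\otimes S .$$
Fix a character $\theta$ of $G$ whose semistable locus $U\subset\VV$ is nonempty, and put
$$X=[U/G],\qquad d=N-\dim G.$$
Let $M$ be a finitely generated $G$-equivariant $S\otimes A$-module, and let $\sF$ be the associated sheaf on $X_A$. It need not be flat over $A$.

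Choose dual bases $x_j$ of $W$ and $e_j$ of $V$, and let $E$ act on $\Lambda W$ by contraction. The Koszul complex
$$\RF(M)=\Lambda W\otimes M,\qquad \partial=\sum_j e_j\otimes x_j,$$
with $\Lambda^iW\otimes M$ in homological degree $i$, is a differential graded (dg) $E$-module. By a \emph{polytope} we mean the convex hull of the weights of a nonzero lattice. For a polytope $\Omega$ we define
$$P_\Omega(M)=\text{the largest $G$-stable $E$-submodule of $\RF(M)$ with all weights in $\Omega$.}$$
This is a dg submodule, finitely generated over $A$.

We impose two conditions on $\Omega$. The first concerns its size, and depends on neither $M$ nor $\theta$. Let $\Sigma$ be the polytope of $\Lambda W$, and set
$$\Sigma^+=(\dim G)\,\Sigma .$$
We call $G$ \emph{linearly reductive} if it is a torus or if $k$ is a field of characteristic zero. In that case write $W=\bigoplus_a W_a^{\oplus n_a}$, with $W_a$ of rank one or irreducible, respectively. If $N_a$ is the rank of $W_a$ and $\Sigma_a$ is the polytope of $\Lambda W_a$, we may take instead
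$$\Sigma^+=\Sigma+\sum_a (N_a-1)\Sigma_a .$$
A \emph{window} is a Minkowski sum $\Omega=\Sigma^++\Delta$, where $\Delta$ is any polytope, for example a point $s\theta$.

The second condition concerns the position of $\Omega$. We call $M$ \emph{$\Omega$-regular} if
$$\Hom_G(Y,M)\to R\pi_*(Y^*\otimes\sF)$$
is a quasi-isomorphism for every lattice $Y$ with weights in $\Omega$. For $S$ and $\omega$ this is understood with $A=k$.

Let $S^*=\bigoplus_j(\Sym^jW)^*$, and let $D=\det V\otimes S^*$ be the graded dual of $\omega$. For a dg $E$-module $P$ we give $D\otimes P$ the differential $1\otimes\partial-\sum x_j\otimes e_j$, with $D$ in homological degree $0$. We write $(-)_G$ for coinvariants and $\sim$ for isomorphism in the derived category.

\begin{theorem}[Main Theorem]\label{main}
Suppose that $\sF$ is supported on the stable locus. Let $\Omega$ be a window such that $M$ and $\omega$ are $\Omega$-regular, and set $P=P_\Omega(M)$. Then
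$$R\pi_*\sF\sim (D\otimes P)_G[-d],$$
a bounded complex of finitely generated $A$-modules. If $G$ is linearly reductive and $\TF$ is any equivariant relatively projective resolution of $\det V\otimes P$, then
$$R\pi_*\sF\sim(\TF\otimes_Ek)^G[-d].$$
If $G$ is linearly reductive or acts freely on $U$, the regularity hypotheses hold for $\Omega=\Sigma^++s\theta$ and all $s\gg0$.
\end{theorem}

\begin{corollary}
In the linearly reductive case of Theorem \ref{main}, with $\Tor$ indexed by total homological degree,
$$R^i\pi_*\sF\cong\Tor^E_{d-i}(\det V\otimes P,k)^G .$$
\end{corollary}
\begin{proof} Use the bar resolution for $\TF$. \end{proof}

In characteristic zero, Proposition \ref{effective} gives an explicit bound for $s$ in terms of the syzygies of $M$. For $\PP^n_A$ we recover the theorem of Eisenbud and Schreyer, including its bound (Example \ref{projective space}).

It is natural to ask whether the hypothesis on the support can be dropped. It cannot, even if the window is enlarged.

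\begin{theorem}\label{sharp}
Let $k=A$ be an algebraically closed field of characteristic zero, and let $Z\subset U$ be a closed $G$-stable subset containing a point that is not stable. There are a module $M$, with $\sF$ supported on $Z$, and a polytope $\Delta$ with the following property. For every window $\Omega_0\supset\Delta$ and all sufficiently large and divisible $s$, the formulas of Theorem \ref{main} fail for $\Omega=\Omega_0+s\theta$.
\end{theorem}

The module $P_\Omega(M)$ nevertheless still determines the direct image. The next result is a counterpart of the more elementary construction in \cite[Theorem 0.3]{ES08}, and it makes no assumption on the support.

\begin{theorem}\label{hom}
Let $\Omega$ be a window such that $M$ and $S$ are $\Omega$-regular. Suppose that $\Omega$ contains a multiple $j\theta$ for which the semi-invariants of weight $j\theta$ have no common zero on $U$. Then
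$$R\pi_*\sF\sim\Hom_E\bigl(P_\Omega(S),P_\Omega(M)\bigr)^G .$$
If $G$ is linearly reductive, this applies to $\Omega=\Sigma^++s\theta$ for all sufficiently large and divisible $s$.
\end{theorem}

Section \ref{truncation} treats truncation and regularity. Sections \ref{compactification} and \ref{monad} prove Theorem \ref{main}, in two steps:
\begin{enumerate}
\item We identify $P_\Omega(k[G])$ with the global sections of a vector bundle on a compactification of $G$, and show that this bundle has no higher cohomology.
\item We deduce that $P_\Omega(k[G])$ gives a finite linear resolution of the diagonal over the stable locus.
\end{enumerate}
Theorems \ref{sharp} and \ref{hom} are proved in Section \ref{semistable}. The last section contains examples.

Several of the ideas have earlier sources. Truncation of representations by their weights is due to Donkin \cite{Don86}. Windows and zonotopes of weights are standard tools for derived categories of quotients \cite{HL15,SVdB17}. Resolutions of the diagonal by Koszul complexes and their truncations appear for torus actions in \cite{CK08,BE26a}; see \cite{HHL24,Yan26} for short resolutions in that case. Compactifying a group by the graphs of its elements is classical \cite{Tha99}, and Ballard, Diemer and Favero \cite{BDF17} obtain integral kernels from partial compactifications of an action. The second step uses the geometric technique of Kempf, Lascoux and Weyman \cite{Wey03}.

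\medbreak
\noindent{\bf Notation:}
Unadorned tensor products are over $k$. Weights and cocharacters refer to a fixed split maximal torus, and $x_j$ has weight $w_j$. The central cocharacter above gives every $G$-module a grading, which we call the \emph{degree}. We write $M_{j\theta}$ for the submodule on which $G$ acts by $j\theta$, and $\theta^j$ for the corresponding rank one lattice. Thus $U$ is the union of the sets $f\ne0$ with $f\in S_{j\theta}$ and $j>0$. A geometric point of $U$ is \emph{stable} if its orbit is closed in its fibre of $U$ and its stabilizer is finite. These points form an open subscheme $U^s$ \cite{Ses77}. An action is \emph{free} if all stabilizer group schemes are trivial.

\section{Truncation and Regularity}\label{truncation}

For a dg $E$-module $P$, the Bernstein--Gel'fand--Gel'fand complex is
$$\LF(P)=S\otimes P,\qquad\text{with differential }1\otimes\partial-\sum_jx_j\otimes e_j .$$
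Thus $D\otimes P=D\otimes_S\LF(P)$, and we define the complex $S^*\otimes P$ in the same way. If $P\subset\RF(M)$, multiplication $S\otimes P_0\to M$ defines an augmentation $\LF(P)\to M$.

An equivariant \emph{relatively projective resolution} is a quasi-isomorphism $\TF\to P$ of equivariant dg $E\otimes A$-modules such that $\TF$ has an exhaustive filtration $0=\TF^{(0)}\subset\TF^{(1)}\subset\cdots$ whose quotients are summands of dg modules $E\otimes Q$, with $Q$ a complex of $A$-modules.

\begin{lemma}\label{cartan}
For such a resolution, the natural maps
$$S^*\otimes P\longleftarrow S^*\otimes\TF\longrightarrow\TF\otimes_Ek$$
are equivariant quasi-isomorphisms.
\end{lemma}

\begin{proof}
For the first map, filter $S^*$ by the submodules $\bigoplus_{j\le m}(\Sym^jW)^*$. The complex $S^*\otimes E$ is the graded dual of the Koszul resolution of $k$, so it is homotopy equivalent to $k$ over $k$. Hence the second map is a quasi-isomorphism for $E\otimes Q$ and its summands. Since $\Tor_1^E(E\otimes Q,k)=0$ for every $k$-module $Q$, the general case follows from the filtration of $\TF$.
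\end{proof}

\medbreak
\noindent{\bf Truncation by Weights}

For a $G$-module $Q$, let $Q_\Omega$ be the largest submodule with weights in $\Omega$. It is the kernel of the map $Q\to Q'\otimes k[G]$ obtained from the coaction by projecting onto the sum $Q'$ of the weight spaces outside $\Omega$. As an $E$-module,
$$P_\Omega(Q)=\{z\in\Lambda W\otimes Q\mid Ez\subset(\Lambda W\otimes Q)_\Omega\}$$
is therefore defined for every $G$-module $Q$. It is the kernel of a natural map $\psi_Q$ from $\Lambda W\otimes Q$ to a finite sum of copies of $(\Lambda W\otimes Q)'\otimes k[G]$. The formation of $\psi_Q$ commutes with base change and with tensoring by trivial $G$-modules.

The coefficients of an element of $\Lambda^iW\otimes Q$ are obtained by contraction, so $P_\Omega(Q)\subset\Lambda W\otimes Q_\Omega$, with equality in homological degree $0$. Since $M_\Omega$ lies in finitely many degrees, $P_\Omega(M)$ is finitely generated over $A$. It is preserved by $\partial$, which is equivariant and anticommutes with $V$.

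Let $G$ act on $k[G]$ by right translation. We use the following results of Donkin \cite{Don86}; see also \cite[II.A]{Jan03}. The submodule $k[G]_\Omega$ is a subcoalgebra, free of finite rank, whose formation commutes with base change. The $G$-modules with weights in $\Omega$ are the modules over its dual, the generalized Schur algebra $\sS_\Omega$. In particular $\Hom_G(\sS_\Omega,Q)=Q_\Omega$.

\medbreak
\noindent{\bf Regular Windows}

\begin{proposition}\label{existence}
Suppose that $G$ is linearly reductive or acts freely on $U$. For every polytope $\Omega_0$, the module $M$ is $(\Omega_0+s\theta)$-regular for all $s\gg0$.
\end{proposition}

\begin{proof}
Let $B=\bigoplus_{j\geq0}S_{j\theta}$. For a lattice $Y$ set
$$M(Y)=\bigoplus_{j\ge0}\Hom_G(Y\otimes\theta^j,M).$$
Over a Noetherian base, taking $G$-invariants preserves finite generation of algebras and of modules, and along a surjection of algebras some power of each invariant lifts \cite{FvdK10}. Thus $B$ is finitely generated over $k$. Writing $A$ as a quotient of a flat $k$-algebra, we see that $\bigoplus_j(S\otimes A)_{j\theta}$ is finite over $B\otimes A$. Hence so is $M(Y)$.

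For homogeneous $f\in B_+$, equivariant $S_f$-modules have no higher $G$-cohomology. This is clear if $G$ is linearly reductive, and for a free action it holds because $\Spec S_f$ is a torsor over an affine scheme. So $R\pi_*$ is computed by the invariants in the \v Cech complex on generators of $B_+$. In particular it has finite cohomological dimension. Moreover the cone of
$$\Hom_G(Y\otimes\theta^s,M)\to R\pi_*\bigl((Y\otimes\theta^s)^*\otimes\sF\bigr)$$
has as its cohomology the degree $s$ part of the local cohomology $H^*_{B_+}(M(Y))$. For fixed $Y$ this vanishes when $s\gg0$.

Choose $s$ large enough for the two lattices $\sS_{\Omega_0}$ and $\sS_{-\Omega_0}^*$, and let $Y$ be any lattice with weights in $\Omega_0$. A free presentation of $Y$ over $\sS_{\Omega_0}$ shows, by left exactness, that the displayed map is an isomorphism on $H^0$. A free resolution of $Y^*$ over $\sS_{-\Omega_0}$ shows, by finiteness of the cohomological dimension, that the higher direct images vanish.
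\end{proof}

Some hypothesis is needed in characteristic $p$. The structure sheaf of a stable orbit with stabilizer $\ZZ/p$ has cohomology in every nonnegative degree, so no bounded complex represents its direct image.

In characteristic zero there is an explicit bound. Let $\lambda$ run through the finitely many cocharacters indexing the Kempf--Ness strata of $\VV\setminus U$, with signs chosen so that $\pair\theta\lambda>0$. Put
$$\eta_\lambda=\sum_j\max(0,\pair{w_j}\lambda)-\sum_{\alpha\text{ a root}}\max(0,\pair\alpha\lambda).$$
The quantization theorem (\cite[\S2]{Tel00}, \cite[Theorem 3.29]{HL15}) says that
$$(Q\otimes S)^G\to R\Gamma(X,Q\otimes\sO)$$
is a quasi-isomorphism if $\pair\mu\lambda<\eta_\lambda$ for all these $\lambda$ and all weights $\mu$ of $Q$.

\begin{proposition}\label{effective}
Let $k$ be a field of characteristic zero. Then $M$ is $\Omega$-regular provided that
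$$\pair{\beta-\chi}\lambda<\eta_\lambda$$
for all Kempf--Ness cocharacters $\lambda$, all $\chi\in\Omega$, and all weights $\beta$ of $\Tor^S_*(M,k)$.
\end{proposition}

\begin{proof}
The degrees of $M$ are bounded below, so $M$ has an equivariant free resolution over $S$, of length at most $N$, with terms $\Tor^S_i(M,k)\otimes S$. Apply the quantization theorem to $Q=Y^*\otimes\Tor_i^S(M,k)$. These modules may have infinite dimension, which is harmless because $R\Gamma$ commutes with direct sums.
\end{proof}

There are only finitely many $\beta$, so for $\Omega=\Sigma^++s\theta$ this is an explicit lower bound on $s$.

Coinvariants are not exact in general. The following lemma lets us use them in every characteristic.

\begin{lemma}\label{coinvariants}
Suppose that $\omega$ is $\Omega$-regular. On $G$-modules with weights in $\Omega$, the functor $\Phi(Q)=(D\otimes Q)_G$ is a direct summand of the functor $Q\mapsto Q^{\oplus b}$ to $k$-modules, for some $b$. In particular it is exact. If $Q$ is a lattice, then $\Phi(Q)$ is finite and free, with dual $\Hom_G(Q,\omega)$.
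\end{lemma}

\begin{proof}
Let $J=\omega_\Omega$, a lattice of some rank $b$. For a $k$-module $I$ consider
$$J\otimes I\to\Hom_G(\sS_\Omega,\omega\otimes I)\to H^0(X,\sS_\Omega^*\otimes\omega\otimes I).$$
Regularity and a two-term free resolution of $I$ show that the composite is bijective. Each $S_{j\theta}$ is a saturated $k$-submodule of $S$, so for some $j>0$ it contains a polynomial whose coefficients generate the unit ideal. Such a polynomial is a nonzerodivisor on $S\otimes I$, and hence the second map is injective. Thus $(\omega\otimes I)_\Omega=J\otimes I$, and
$$\Hom_k(\Phi(Q),I)=\Hom_G(Q,\omega\otimes I)=\Hom_G(Q,J\otimes I).$$

The coaction embeds $J$ in $k[G]_\Omega^{\oplus b}$, and the cokernel is a lattice. By regularity, $\Hom_G(-,\omega)$ is exact on lattices with weights in $\Omega$, so this embedding splits equivariantly. Therefore $\Hom_k(\Phi(Q),I)$ is a summand of
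$$\Hom_G(Q,k[G]_\Omega^{\oplus b}\otimes I)=\Hom_k(Q^{\oplus b},I),$$
naturally in $Q$ and $I$. Yoneda's Lemma finishes the proof.
\end{proof}

\section{A Compactification of the Group}\label{compactification}

Fix a window $\Omega=\Sigma^++\Delta$. Let $G_1\times G_2$ be a product of two copies of $G$, acting on $G\times\VV\times\VV$ by
$$(h_1,h_2)(g,u,v)=(h_2gh_1^{-1},h_1u,h_2v).$$
We study the module
$$K=P_\Omega(k[G])\subset\Lambda W\otimes k[G],$$
formed with respect to $G_1$. Its elements are functions $z\colon G\to\Lambda W$, and the actions are
$$(h_1z)(g)=h_1z(gh_1),\qquad (h_2z)(g)=z(h_2^{-1}g).$$
The group $G_2$ commutes with $\psi_{k[G]}$, so it preserves $K$. Since $k[G]_\Omega$ consists of matrix coefficients of lattices with weights in $\Omega$, the $G_2$-weights of $K$ lie in $-\Omega$.

The surjections
$$V\oplus V\to V,\qquad (u,v)\mapsto g^{-1}v-u,$$
define an equivariant map from $G$ to the Grassmannian $\Gr$ of rank $N$ quotients of $V\oplus V$. A nonzero lattice $Y$ defines a map from $G$ to the space $\PP(\End Y)$ of lines in $\End Y$. Choose finitely many such lattices $Y_i$, including $\Lambda W$, the $\Lambda W_a$ if they are used, a lattice with polytope $\Delta$, and a lattice $k\oplus Y_0$ for which $G\to\End Y_0$ is a closed embedding. Then
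$$G\to\Gr\times\prod_i\PP(\End Y_i)$$
is an immersion. Let $\oG$ be the normalization of the closure of its image. This scheme is integral, projective and flat over $k$. It contains $G$ as an open subscheme, and the action of $G_1\times G_2$ extends to it.

Let $\sV$ be the pullback to $\oG$ of the universal quotient bundle on $\Gr$. If $\Pi$ is a Minkowski sum of polytopes of the $Y_i$, with repetitions allowed, let $\sL_\Pi$ be the corresponding tensor product of pullbacks of $\sO(1)$. All these bundles are globally generated. Over $G$ they have equivariant trivializations $\sV=V\otimes\sO_G$ and $\sL_\Pi=\sO_G$, where $G_2$ acts trivially on $V$.

A \emph{test point} is an element of $G(O[1/t])$, where $O$ is a complete discrete valuation ring over $k$ with uniformizer $t$. It extends to an $O$-point of $\oG$. Since $\oG$ is normal, a section over $G$ of a vector bundle extends to $\oG$ if and only if it is integral at every test point. By the Cartan decomposition \cite[Theorem 1.3]{AHH19}, every test point is a translate under $(G_1\times G_2)(O)$ of some $\lambda(t)$, with $\lambda$ a cocharacter. At $\lambda(t)$ the definitions give
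\begin{equation}\label{local}
\sV^*=\bigoplus_jt^{\max(0,-\pair{w_j}\lambda)}\,O\,x_j,\qquad
\sL_\Pi=t^{\min\pair\Pi\lambda}\,O .
\end{equation}
It follows that $\sL_\Pi$ depends only on $\Pi$, and that $\det\sV=\sL_\Sigma$. If $W=\bigoplus W_a^{\oplus n_a}$, the map to $\Gr$ factors through the product of the Grassmannians attached to the $W_a$. Then $\sV=\bigoplus\sV_a^{\oplus n_a}$ with $\det\sV_a=\sL_{\Sigma_a}$.

\begin{lemma}\label{sections}
Inside $\Lambda W\otimes k[G]$ we have
$$H^0(\oG,\Lambda\sV^*\otimes\sL_\Pi)=P_\Pi(k[G]).$$
\end{lemma}

\begin{proof}
Both sides are stable under $G_1\times G_2$ and $E$. To prove that the right side is contained in the left, it therefore suffices to test at the points $\lambda(t)$. Let $z=\sum x_I\otimes z_I$ lie in $P_\Pi(k[G])$, and let $\chi$ be a weight occurring in $z_I$. Set $J=\{j\in I\mid\pair{w_j}\lambda<0\}$. The coefficient of $x_J$ in $e_{I\setminus J}z$ is $\pm z_I$, so $\chi+\sum_{j\in J}w_j\in\Pi$. Hence
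$$\pair\chi\lambda\ge\min\pair\Pi\lambda+\sum_{j\in I}\max(0,-\pair{w_j}\lambda).$$
Since $z_I(\lambda(t))$ is a $k$-linear combination of the $t^{\pair\chi\lambda}$, the section $z$ is integral by \eqref{local}.

For the other inclusion we must show that the weight $\mu$ of a nonzero $G_1$-weight vector $z$ on the left lies in $\Pi$. Choose a field $\kappa$ and $g\in G(\kappa)$ with $z(g)\neq0$. Take $O=\kappa[[t]]$ and $\tau=\lambda(t)$. The formulas \eqref{local} also hold at the $G_2$-translate $g\tau$, and they show that $\tau\sV^*\subset W\otimes O$. Therefore
$$t^{\pair\mu\lambda}z(g)=\tau z(g\tau)\in t^{\min\pair\Pi\lambda}\,\Lambda W\otimes O .$$
Thus $\pair\mu\lambda\ge\min\pair\Pi\lambda$ for every $\lambda$, and so $\mu\in\Pi$.
\end{proof}

For suitable $\Pi$ the bundle $\sL_\Pi$ is ample, and then the lemma gives
$$\oG=\Proj\bigoplus_{m\ge0}k[G]_{m\Pi}.$$
By Donkin's theorem the right side commutes with base change. So for every algebraically closed field $\kappa$ over $k$, the fibre $\oG_\kappa$ is isomorphic to the variety obtained by making the construction over $\kappa$. In particular it is a normal projective equivariant embedding of $G_\kappa$, and the proof of Lemma \ref{sections} applies to it.

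\medbreak
\noindent{\bf Vanishing of Cohomology}

We need two facts about such embeddings; see \cite[\S6.2]{BK05} and \cite{BT06}.
\begin{itemize}
\item[(E1)] Globally generated line bundles have no higher cohomology.
\item[(E2)] In characteristic zero there is an equivariant birational morphism $\rho\colon\widetilde G\to\oG_\kappa$ from a smooth projective toroidal embedding, with $R\rho_*\sO=\sO$. The boundary $\partial\widetilde G$ has simple normal crossings, and $-K_{\widetilde G}-\partial\widetilde G$ is globally generated.
\end{itemize}
We also need a standard consequence of the Koszul property of flag varieties.

\begin{lemma}\label{linear}
Let $\sQ$ be the universal quotient bundle on $\Gr_\kappa$, and let $0<p<N$. There is an exact sequence
$$\cdots\to\sO(-2)^{b_2}\to\sO(-1)^{b_1}\to\sO^{b_0}\to\Lambda^p\sQ\to0 .$$
\end{lemma}

\begin{proof}
The bihomogeneous coordinate ring $C$ of the variety of flags of quotients of ranks $N$ and $p$ is a Koszul algebra \cite{IM94}. Its part $B=C_{(*,0)}$ is the Pl\"ucker ring, and its part $H=C_{(*,1)}$ is $\bigoplus_{m\ge0}H^0(\Lambda^p\sQ(m))$. The part of bidegree $(*,1)$ of the reduced bar complex of $C$ has terms $B_+^{\otimes i}\otimes H\otimes B_+^{\otimes j}$ in homological degree $i+j+1$. Up to a shift it computes $(\kappa\otimes^L_BH)\otimes^L_B\kappa$, whose homology is $\Tor^B(\kappa,H)\otimes\Tor^B(\kappa,\kappa)$. Thus $\Tor^B_l(\kappa,H)$ is a summand of $\Tor^C_{l+1}(\kappa,\kappa)_{(*,1)}$, which lies in bidegree $(l,1)$. So $H$ has a linear resolution over $B$, which we sheafify.
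\end{proof}

\begin{proposition}\label{vanishing}
For all $i$ and all $q>0$ we have $H^q(\oG,\Lambda^i\sV^*\otimes\sL_\Omega)=0$, and the same holds on every geometric fibre.
\end{proposition}

\begin{proof}
By cohomology and base change it suffices to work on $\oG_\kappa$. With $p=N-i$, the bundle in question is $\Lambda^p\sV\otimes\sL_\Sigma^{-1}\otimes\sL_\Omega$.

Suppose first that $\Sigma^+=m\Sigma$, where $m=\dim G$. For $p=0$ or $p=N$, apply (E1). Otherwise pull back the sequence of Lemma \ref{linear}, which is locally split. We obtain a left resolution of our bundle whose $l$-th term is a sum of copies of $\sL_\Sigma^{m-1-l}\otimes\sL_\Delta$. It is enough to see that $H^{q+l}$ of this line bundle vanishes. For $l<m$ this is (E1), and for $l\ge m$ we have $q+l>\dim\oG_\kappa$.

Now suppose that $\Sigma^+=\Sigma+\sum(N_a-1)\Sigma_a$. If $G$ is a torus, our bundle is a sum of globally generated line bundles, and (E1) applies. In characteristic zero we pass to $\widetilde G$. By the Cauchy formula, the bundle is a sum of bundles
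$$\bigotimes_a\Bigl(\mathbb S_{\mu_a}\sV_a\otimes(\det\sV_a)^{N_a-1}\Bigr)\otimes\sL_\Delta ,$$
where the $\mathbb S_{\mu_a}$ are Schur functors of partitions $\mu_a$.

Let $f\colon F\to\widetilde G$ be the fibre product of the complete flag bundles of the $\sV_a$. By the Borel--Weil theorem, the displayed bundle is $Rf_*\mathcal M$, where
$$\mathcal M=\sO(\mu)\otimes f^*\Bigl(\bigotimes_a(\det\sV_a)^{N_a-1}\otimes\sL_\Delta\Bigr).$$
Let $H$ be the pullback to $\widetilde G$ of the hyperplane in $\PP(\End(k\oplus Y_0))$ on which the entry in $\End k$ vanishes. It is nef and big, and its support is exactly $\partial\widetilde G$. For small rational $\epsilon>0$, the divisor $\partial\widetilde G-\epsilon H$ has coefficients in $(0,1)$. With $\delta_a=(N_a-1,\dots,1,0)$ and in additive notation,
$$\mathcal M-K_F-f^*(\partial\widetilde G-\epsilon H)
=\sO(\mu+2\delta)+f^*(\sL_\Delta-K_{\widetilde G}-\partial\widetilde G+\epsilon H).$$
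The first summand on the right is relatively ample, and it is nef because the $\sV_a$ are globally generated. The second is the pullback of a nef and big divisor. Their sum is nef and big, so the Kawamata--Viehweg theorem gives $H^q(F,\mathcal M)=0$.
\end{proof}

\begin{corollary}\label{kernel}
For every $G$-module $Q$, sending $z$ to the function $g\mapsto(1\otimes g)z$ gives an isomorphism
$$P_\Omega(Q)\cong(K\otimes Q)^{G_2}.$$
\end{corollary}

\begin{proof}
By Lemma \ref{sections} and Proposition \ref{vanishing}, the formation of $K=\ker\psi_{k[G]}$ commutes with passage to the residue fields of $k$. The source and target of $\psi_{k[G]}$ are flat over the principal ideal domain $k$, so it follows that the cokernel is flat. Hence $P_\Omega(k[G]\otimes Q)=K\otimes Q$, where $G_1$ acts trivially on $Q$.

The coaction identifies $Q$ with the $G_1$-submodule $(k[G]\otimes Q)^{G_2}$. The intersection of $\Lambda W\otimes Q$ with $P_\Omega(k[G]\otimes Q)$ is $P_\Omega(Q)$, which proves the claim.
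\end{proof}

\section{The Beilinson Monad; Proof of Theorem \ref{main}}\label{monad}

On $\oG\times\VV\times\VV$ the bundle $\sV$ has a tautological section, given over $G$ by $g^{-1}v-u$. Tensor its Koszul complex with $\sL_\Omega$ and take global sections. By Lemma \ref{sections} the result is a finite linear complex of equivariant free $S\otimes S$-modules,
$$\KK=S\otimes K\otimes S,$$
whose differential is contraction with $g^{-1}v-u$. It has an augmentation to $\gamma_*\sO$, where
$$\gamma\colon G\times\VV\to\VV\times\VV,\qquad(g,u)\mapsto(u,gu).$$

\begin{proposition}\label{diagonal}
The complex $\KK$ resolves a submodule of $\gamma_*\sO$. Over $U\times U^s$ and over $U^s\times U$, the map $\gamma$ is finite and $\KK$ resolves $\gamma_*\sO$.
\end{proposition}

\begin{proof}
The zero scheme $\Gamma$ of the tautological section is the total space of the kernel of $(V\oplus V)\otimes\sO_\oG\to\sV$. Thus the section is regular, and $\Gamma$ is integral, with $G\times\VV$ as a dense open subscheme. Let $\overline\gamma\colon\Gamma\to\VV\times\VV$ be the projection. By Proposition \ref{vanishing}, $\KK$ represents $R\overline\gamma_*(\sL_\Omega|_\Gamma)$. As $\KK$ lies in cohomological degrees $\le0$, it resolves $\overline\gamma_*(\sL_\Omega|_\Gamma)\subset\gamma_*\sO$.

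Let $u$ be a geometric point of $U$ such that $x_j(u)=0$ whenever $\pair{w_j}\lambda>0$. A semi-invariant that is nonzero at $u$ contains a monomial in the remaining variables, so $\pair\theta\lambda\le0$. If equality holds, then $\lim_{t\to0}\lambda(t)^{-1}u$ lies in $U$ and is fixed by $\lambda$. The inequality is therefore strict when $u$ is stable and $\lambda\ne0$.

We now check the valuative criterion of properness for $\gamma$ over the two open sets. Let $(u,v)$ be an $O$-point of one of them, with $v=gu$ for a test point $g$. After translating we may assume that $g=\lambda(t)$, so that
$$x_j(v)=t^{-\pair{w_j}\lambda}x_j(u).$$
The preceding paragraph applies to the reduction of $u$ with $\lambda$, and to the reduction of $v$ with $-\lambda$. One of the two reductions is stable, so $\lambda=0$ and $g\in G(O)$.

Over these open sets $\gamma$ is thus proper and affine, hence finite. Also $G\times\VV$ is closed in $\Gamma$ there. Since it is dense, it is all of $\Gamma$ there.
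\end{proof}

The element $\sum e_j\otimes x_j$ is invariant, so the isomorphism of Corollary \ref{kernel} carries $\partial$ to contraction with $g^{-1}v$. Tensoring over the second copy of $S$, we obtain
\begin{equation}\label{transform}
\LF(P_\Omega(M))=(\KK\otimes_SM)^{G_2}.
\end{equation}
This is compatible with the augmentations to $M=(k[G]\otimes M)^{G_2}$.

\begin{theorem}\label{beilinson}
If $M$ is $\Omega$-regular, then $\LF(P_\Omega(M))\to M$ is a quasi-isomorphism over $U^s$.
\end{theorem}

\begin{proof}
Let $p_1\colon\VV\times[U/G_2]\to\VV$ be the projection, and regard $\sF$ as a quasi-coherent sheaf on the second factor. The $G_2$-weights of $K^*$ lie in $\Omega$, so by regularity the complex \eqref{transform} represents $Rp_{1*}(\KK\otimes\sF)$. Both $\KK$ and $\gamma_*\sO$ are flat over the second factor. Over $U^s$ we may therefore replace $\KK$ by $\gamma_*\sO$. Finally $p_1\gamma$ identifies $[(G\times U^s)/G_2]$ with $U^s$, and the pullback of $\sF$ with $\widetilde M|_{U^s}$.
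\end{proof}

To compute the direct image we push the dual of $\KK$ in the other direction.

\medbreak
\noindent{\it Proof of Theorem \ref{main}.}
Tensor with $D$ over the first copy of $S$, and set
$$C=(D\otimes_S\KK)_{G_1},\qquad C_i=\Phi(K_i)\otimes S .$$
By Lemma \ref{coinvariants}, $\Phi(K_i)$ is a $G_2$-lattice with weights in $-\Omega$. The functor $\Phi$ is exact and commutes with tensoring by trivial modules. It therefore commutes with $G_2$-invariants, which are the kernel of a $G_1$-map $Q\to Q\otimes k[G_2]$. From \eqref{transform} and the regularity of $M$ we get
\begin{equation}\label{first}
(D\otimes P)_G=(C\otimes_SM)^{G_2}\sim R\pi_*(C\otimes\sF).
\end{equation}
The terms on the left are summands of the $P_i^{\oplus b}$, so they are finitely generated over $A$.

We claim that $C$ is equivariantly quasi-isomorphic to $\sO[d]$ over $U^s$. By Lemma \ref{coinvariants}, the dual complex is
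$$C^\vee=\Hom_{S\otimes S}(\KK,\omega\otimes S)^{G_1}.$$
Since $\omega$ is $\Omega$-regular, it represents $Rp_{2*}(\KK^\vee\otimes p_1^*\omega)$, where $p_1$ and $p_2$ now denote the projections of $[U/G_1]\times\VV$.

Over $U\times U^s$ the map $\gamma$ is a finite morphism of smooth $k$-schemes, of relative dimension $-d$. Proposition \ref{diagonal} and duality for finite morphisms give
$$\KK^\vee\sim\gamma_*\omega_\gamma[-d]$$
there. The line bundle $\omega_\gamma\otimes\gamma^*p_1^*\omega$ is the relative canonical bundle of the $G_1$-torsor
$$G\times U^s\to U^s,\qquad(g,u)\mapsto gu .$$
It is trivialized, equivariantly for $G_1\times G_2$, by a bi-invariant volume form on $G$. Pushing forward, we find that the only cohomology sheaf of $C^\vee$ over $U^s$ is $\sO$, in degree $d$, with its standard $G_2$-action. As $C$ is a bounded complex of vector bundles, the claim follows.

The support of $\sF$ is closed in $X_A$ and lies in the stable locus. So \eqref{first} gives
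$$(D\otimes P)_G\sim R\pi_*\sF[d],$$
which is the first formula. If $G$ is linearly reductive, invariants and coinvariants agree and are exact. The second formula then follows from Lemma \ref{cartan}, applied to $\det V\otimes P$. The last assertion is Proposition \ref{existence}.
\qed

\begin{remark}
Like a Tate resolution, a single $P$ computes the direct images of many twists. Let $Y$ be a lattice, and assume that $Y^*\otimes\omega$, instead of $\omega$, is $\Omega$-regular. Replacing $\omega$ by $Y^*\otimes\omega$ in Lemma \ref{coinvariants} and in the proof above gives
$$R\pi_*(Y\otimes\sF)\sim(Y\otimes D\otimes P)_G[-d].$$
\end{remark}

\section{Strictly Semistable Points}\label{semistable}

\noindent{\it Proof of Theorem \ref{hom}.}
Set $P'=P_\Omega(S)$. By \eqref{transform} and the regularity of $S$, the complex $\LF(P')$ represents the derived direct image of $\KK$ under $\VV\times[U/G_2]\to\VV$. By Proposition \ref{diagonal} we may replace $\KK$ by a subsheaf of $\gamma_*\sO$. Thus $\LF(P')$ has no homology in positive homological degrees, and its augmentation embeds $H_0$ in $\Gamma(U,\sO)$.

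It follows that $\LF(P')$ is a free resolution of the ideal generated by $S_\Omega$. This ideal contains $S_{j\theta}$, so $\LF(P')$ resolves $\sO$ on $U$. Hence $\mathcal Hom(\LF(P'),\sF)$ is a finite right resolution of $\sF$. Each $P'_i$ is a lattice with weights in $\Omega$, so the regularity of $M$ gives
$$R\pi_*\sF\sim\Hom_S(\LF(P'),M)^G=\Hom_E(P',\RF(M))^G .$$
The equality is the usual adjunction, given by composing with the projection $\Lambda W\otimes M\to M$. Finally, an equivariant $E$-linear map from $P'$ to $\RF(M)$ has its image in $P_\Omega(M)$.

The last assertion follows from Proposition \ref{existence}, because $0\in\Sigma^+$.
\qed

\medbreak
\noindent{\it Proof of Theorem \ref{sharp}.}
The set $Z$ contains an orbit that is closed in $U$ and has dimension less than $\dim G$. Let $M$ be the coordinate ring of its closure in $\VV$. Then $H^0(X,\sF)=k$. The orbit has codimension greater than $d$, so $\mathcal Ext^i(\sF,\omega)=0$ for $i\le d$. Consequently
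$$\Ext^d_X(\sF,\omega)=0 .$$

Take a finite equivariant free resolution of $M$, with terms $Q_i\otimes S$, and let $\Delta$ be the polytope of $\bigoplus Q_i$. Let $\Omega=\Omega_0+s\theta$, with $s$ so large and divisible that $M$ and $\omega$ are $\Omega$-regular and $S_{s\theta}$ has no common zero on $U$.

Invariants are exact. So by \eqref{transform} and Proposition \ref{diagonal}, the complex $\LF(P_\Omega(Q_i\otimes S))$ resolves the submodule of $Q_i\otimes S$ generated by $(Q_i\otimes S)_\Omega$. This submodule contains $Q_i\otimes S_{s\theta}$, and thus agrees with $Q_i\otimes S$ on $U$. The functor $P_\Omega$ is exact by Corollary \ref{kernel}. We conclude that $\LF(P)\to M$ is a quasi-isomorphism on all of $U$.

Using the regularity of $\omega$, we now obtain
$$\bigl((D\otimes P)_G\bigr)^*=\Hom_S(\LF(P),\omega)^G\sim R\Hom_X(\sF,\omega).$$
Thus $H^0$ of $(D\otimes P)_G[-d]$ is dual to $\Ext^d_X(\sF,\omega)=0$, whereas $R^0\pi_*\sF=k$.
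\qed

\section{Examples}

\begin{example}[\bf Projective space]\label{projective space}
Let $k=\ZZ$, let $G=\Gm$ act with weight $1$ on $W=\ZZ^{n+1}$, and take $\theta=1$. Then $X=\PP^n$ and $\Sigma^+=[0,n+1]$. Consider the window $\Omega=[s+1,s+n+2]$. A module is $\Omega$-regular exactly when its local cohomology with respect to $(x_0,\dots,x_n)$ vanishes in the degrees belonging to $\Omega$. So Theorem \ref{main} applies whenever $s\ge\max(0,\reg M)$.

The module $P_\Omega(M)$ is the part of $\RF(M_{>s})$ of degree at most $s+n+2$. Identify $\det V\otimes\Lambda W$ with $E$. For $s\geq\reg M$, the only homology of $\det V\otimes\RF(M_{>s})$ is
$$P^s=\ker(E\otimes M_{s+1}\to E\otimes M_{s+2}),$$
by \cite[\S2]{ES08}. Hence $P^s\to\det V\otimes P_\Omega(M)$ is a quasi-isomorphism.

Let $\cdots\to T^{s-1}\to T^s$ be a graded relatively projective resolution of $P^s$. Placing the degree $j$ part of $T^c$ in homological degree $j+n-c$, with the usual signs, turns it into a resolution in our sense. The second formula of Theorem \ref{main} becomes
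$$R\pi_*\sF\sim(T^\bullet\otimes_{E\otimes A}A)_0,$$
which is \cite[Theorem 0.1]{ES08}.
\end{example}

\begin{example}[\bf Grassmannians]
Let $Y$ be the standard representation of $G=\GL_r$, and take $W=Y^{\oplus n}$ with $n>r$, and $\theta=\det$. Then $X$ is the Grassmannian of rank $r$ quotients of $k^n$, and $Y^*\otimes S$ defines the universal quotient bundle $\sQ$. The action is free, so Theorem \ref{main} applies over every Noetherian ring.

When $A$ contains $\QQ$, the dg module can be replaced by an ordinary module, just as on $\PP^n$. Take $k=\QQ$ and set
$$P^s=\ker\Bigl(\sum e_j\otimes x_j\colon E\otimes M_{s\theta}\to E\otimes M\Bigr).$$
We claim that for $s\gg0$,
$$R^i\pi_*\sF\cong\Tor^E_{r(s-r)-i}(P^s,k)^{\GL_r}.$$

Here $\Sigma^+=[0,n+r-1]^r$. Let $\Omega=\Sigma^++s\theta$, and let $M_{\ge s}\subset M$ be the submodule formed by the isotypic components with highest weight $\mu$ satisfying $\mu_r\ge s$. The weights of $W$ are nonnegative, so $P_\Omega(M)$ is the sum of the isotypic components of $\RF(M_{\ge s})$ with $\mu_1\le s+n+r-1$.

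The Kempf--Ness cocharacters are $\lambda_j=(1^j,0^{r-j})$ for $1\le j\le r$, with $\eta_{\lambda_j}=j(n-r+j)$. For large $s$, Proposition \ref{effective} shows that
$$M_{\ge s}=\bigoplus_{\mu_r\ge s}R\pi_*(\mathbb S_\mu\sQ\otimes\sF)\otimes\mathbb S_\mu Y .$$
For large $s$, Kapranov's resolution of the diagonal \cite{Kap88} gives a finite resolution of $\sF$ whose $i$-th term is a sum of sheaves $N_\nu\otimes\mathbb S_\nu\sQ^*(-s)$. Here the $N_\nu$ are $A$-modules, and $\nu$ runs through the partitions of $i$ with $\nu_1\le n-r$. Since $j(n-r)<\eta_{\lambda_j}$, Proposition \ref{effective} shows that the functor in the last display sends such a sheaf to $N_\nu\otimes\mathbb S_\nu Y\otimes\theta^s\otimes S$. So $M_{\ge s}$ has a linear resolution, with generators in degree $rs$.

The part of $M_{\geq s}$ of degree $rs$ is $M_{s\theta}$. Thus the homology of $\RF(M_{\ge s})$ consists of the cycles in $\Lambda W\otimes M_{s\theta}$, whose weights lie in $[s,s+n]^r\subset\Omega$. Hence $P^s\to\det V\otimes P_\Omega(M)$ is a quasi-isomorphism. An invariant of homological degree $d-i$ in $(\Sym^jW)^*\otimes P^s$ must have degree $0$, and this forces $j=r(s-r)-i$. The claim follows.

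The cube $\Sigma^+$ is close to the smallest possible when $n$ is large compared with $r$. No cube of side less than $n-r$ could serve in Theorem \ref{beilinson}, because it contains fewer dominant weights than the rank $\binom nr$ of the Grothendieck group of $X$. We do not know the smallest window for a general representation.
\end{example}

\begin{example}[\bf Quiver moduli]
Let $V$ be the space of representations of an acyclic quiver with dimension vector $(\alpha_i)$, and let $G=(\prod_i\GL_{\alpha_i})/\Gm$ over $k=\ZZ$. Ordering the vertices compatibly with the arrows gives a central cocharacter that is positive on $W$. Suppose that $\theta$ is nonzero on every smaller nonzero dimension vector. Then $U=U^s$, the action is free, and $X$ is King's fine moduli space \cite{Kin94}. Theorem \ref{main} computes the direct image of every coherent sheaf on $X_A$, for every Noetherian ring $A$, using an exterior algebra on $\sum_{i\to j}\alpha_i\alpha_j$ generators.
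\end{example}

\begin{example}[\bf Quotients of projective schemes]
Let $k$ be a field of characteristic zero, let a split connected reductive group $H$ act linearly on $\PP^n$, and let $Z\subset\PP^n_A$ be a closed $H$-stable subscheme. Take $G=H\times\Gm$, with $\theta$ the second projection. Then $[Z^{ss}/H]$ is a closed substack of $X_A$.

If the stabilizers on $Z^{ss}$ are finite, then $Z^{ss}$ consists of stable points, and Theorem \ref{main} applies to every coherent sheaf on $[Z^{ss}/H]$. The scheme $Z$ may be singular or not flat over $A$, and the ambient space may have strictly semistable points. If $Z^{ss}$ has infinite stabilizers, Theorem \ref{hom} applies instead.
\end{example}

\end{document}
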